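\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,microtype,enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\LL}{\mathbb L}
\newcommand{\Mb}{\overline{\mathcal M}}
\newcommand{\se}{\mathsf e}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\IC}{IC}
\DeclareMathOperator{\Gr}{Gr}
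\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\vdim}{vdim}
\DeclareMathOperator{\Edge}{Edge}
\newcommand\xqed[1]{\leavevmode\unskip\penalty9999\hbox{}\nobreak\hfill\quad\hbox{#1}}
\newcommand\qetr{\xqed{$\triangle$}}
\newcommand\qrem{\xqed{$\spadesuit$}}
\allowdisplaybreaks

\begin{document}

\title[Stable maps of large degree]{Stable Maps of Large Degree:\\
Betti Numbers, Asymptotic Purity,\\ and Virtual Poincar\'e Duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In positive genus, the Kontsevich space $\Mb_{g,n}(\PP^r,d)$ is in general
singular and reducible, so that cut-and-paste calculations do not determine
its Betti numbers. We find the asymptotics of these numbers as $d\to\infty$,
for every $r\ge1$ and every $(g,n)$ with $2g-2+n>0$. We give an explicit
equivalent for $b_{2k}$, with relative error $O(d^{-1/2})$, when $k/d$ stays
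in a compact subset of $(0,r+1)$. In that range, all but a proportion
$O(d^{-1/2})$ of the cohomology is of even degree, pure, and of Tate type.

It follows that the total Betti number and the Euler characteristic are both
asymptotic to $C\rho_r^{-d}d^{(3g-5)/2+n}$, with $\rho_r$ independent of $g$
and $n$, and that the even Betti numbers obey a Gaussian local limit law.
Moreover, Poincar\'e duality holds asymptotically, with respect to the
virtual dimension. The proof combines a decomposition by stabilization graphs
with a deformation of the target to a projective bundle over the stabilized
curve. The deformed moduli space is smooth, and the decomposition theorem
turns estimates for virtual classes into estimates for cohomology groups.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

We address the following problem.

\smallskip
\noindent{\bf Question:}
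{\it How large are the Betti numbers of the space of stable maps to
$\PP^r$, when the genus is fixed and the degree is large?}
\smallskip

\noindent
Throughout, $r\ge1$ and $g,n\ge0$ are fixed, with $2g-2+n>0$. We put
\[
\Mb_d:=\Mb_{g,n}(\PP^r,d),\qquad N:=3g-3+2n\ge2 .
\]

\medskip
\noindent 1.1.\ {\bf Stable maps in positive genus.}
The stack $\Mb_d$ is the compactification of the space of degree-$d$ maps on
which Gromov--Witten theory is built \cite{BM,FP}. Its virtual dimension is
\[
\vdim=(r+1)d+(r-3)(1-g)+n .
\]
For $g=0$ it is smooth of this dimension. For $g>0$ it usually has many
components, of different dimensions. For instance, the maps which contract a
genus-$g$ curve attached to a rational curve form a locus of dimension
$\vdim+rg-1$. As the discrete data vary, every singularity type defined over
$\Z$ occurs \cite{Vakil}.

For a smooth proper space, the weight of a cohomology class equals its
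degree. The Betti numbers can then be read off from an invariant which is
additive over strata. For a singular space this is no longer possible:
classes of the same weight and different degrees may cancel, and additive
invariants give no upper bound for Betti numbers. This is the main obstacle
in the Question.

\medskip
\noindent 1.2.\ {\bf Betti numbers and previous results.}
In genus zero, Yu.\,I.\,Manin \cite{Manin} studied generating series for
spaces of stable maps to flag varieties. E.\,Getzler and R.\,Pandharipande
\cite{GP} computed the Betti numbers of $\Mb_{0,n}(\PP^r,d)$, and
M.\,Bagnarol \cite{Bagnarol} extended their method to Grassmannians. In
positive genus, S.\,Kannan and T.\,D.\,Song computed the Euler characteristic
by torus localization, first for $g=1$ \cite{KS1} and then for all $g$
\cite{KS2}. Their general formula is a sum over a set of decorated graphs
which grows with $d$. We know of no earlier asymptotic formula for the Betti
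numbers of $\Mb_d$ in positive genus, nor for their sum or alternating sum.

More is known for pointed curves, where the large parameter is the number of
markings. J.\,Choi and Y.-H.\,Kiem proved Gaussian limit laws for the Betti
numbers of $\Mb_{0,n}$ and examined whether such laws extend to other moduli
spaces \cite{CK1}. They then treated $\Mb_{g,n}$ in each fixed genus
\cite{CK2}. G.\,Cotti \cite{Cotti} obtained complete expansions for
$\chi(\Mb_{g,n})$. Both \cite{CK2} and \cite{Cotti} remove rational tails by
the heavy/light substitution of \cite{KSY}, sort the remaining curves by the
dual graph of their stabilization, and find that the trivalent graphs
dominate. We use this organization in Section~\ref{sec:graphs}, with the
terms \emph{stabilization graph} and \emph{propagator} of \cite{Cotti}; a
related treatment of tails and chains appears in \cite{KS2}. The spaces in
\cite{CK1,CK2,Cotti} are smooth, so the obstacle described above does not
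arise there.

\medskip
\noindent 1.3.\ {\bf The series of rational tails.}
The answer is expressed through a single genus-zero series. Let $F_d$ be a
fiber of the evaluation map $\Mb_{0,1}(\PP^r,d)\to\PP^r$, and set
\[
T(x,q):=\sum_{d\ge1}\sum_k b_{2k}(F_d)\,q^kx^d .
\]
It is computed by the recursion of Proposition~\ref{prop:tails}. For $q>0$,
let $\rho(q)$ be its radius of convergence in $x$.

\begin{thm}[Structure of the tail series]\label{thm:structure}
The function $\rho$ is positive and real-analytic on $(0,\infty)$. There is a
positive real-analytic function $a$, given by \eqref{eq:a}, such that
\[
1-qT(x,q)=a(q)\sqrt{1-x/\rho(q)}+O\bigl(1-x/\rho(q)\bigr)
\qquad(x\to\rho(q)^-).
\]
One has $\rho(1/q)=q^{r+1}\rho(q)$ and $a(1/q)=a(q)$. The function
$\varphi(s):=-\log\rho(e^s)$ satisfies $\varphi''>0$, and $\varphi'$ is a
bijection from $\R$ onto $(0,r+1)$.
\end{thm}

This is proved in Section~\ref{sec:analytic}.

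\medskip
\noindent 1.4.\ {\bf Asymptotics of the Betti numbers.}
Call a stable graph of type $(g,n)$ \emph{trivalent} if all its vertices have
genus zero and valence three. The legs are labeled, and automorphisms act on
half-edges and fix the legs. Define
\begin{equation}\label{eq:C}
\gamma_{g,n}:=\sum_{\Gamma\text{ trivalent}}\frac1{|\Aut\Gamma|},
\qquad
C_{g,n}(q):=\frac{\gamma_{g,n}\;q^{g-1}(1+q)^{g-1+n}}
{(1+q+\dots+q^r)^{g-1}\,\Gamma(N/2)\,a(q)^N}.
\end{equation}
For example, $\gamma_{0,3}=1$, $\gamma_{1,1}=1/2$ and $\gamma_{2,0}=5/24$.
Attaching a new leg to an edge or to a leg gives
$\gamma_{g,n+1}=N\gamma_{g,n}$. The generating function of the
$\gamma_{g,0}$ can be found in \cite{CK2,Cotti}.

Let $t_k(\Mb_d)$ be the multiplicity of $\Q(-k)$ as a composition factor of
the mixed Hodge structure $H^{2k}(\Mb_d)$.

\begin{thm}[Betti numbers in large degree]\label{thm:main}
Let $d\to\infty$, with $k/d$ in a compact subset of $(0,r+1)$. Define $q=e^s$
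by $\varphi'(s)=k/d$. Then, uniformly in $k$,
\[
b_{2k}(\Mb_d)=\frac{C_{g,n}(q)}{\sqrt{2\pi\varphi''(s)}}\;
\rho(q)^{-d}\,q^{-k}\,d^{\frac{3g-6}2+n}\,\bigl(1+O(d^{-1/2})\bigr).
\]
Moreover,
\[
\frac{t_k(\Mb_d)}{b_{2k}(\Mb_d)}=1-O(d^{-1/2}),
\qquad
\frac{b_{2k+1}(\Mb_d)}{b_{2k}(\Mb_d)}=O(d^{-1/2}).
\]
\end{thm}

Put $\rho_r:=\rho(1)$ and $v_r:=\varphi''(0)$. These constants do not depend
on $g$ and $n$.

\begin{cor}[Total Betti number and Gaussian law]\label{cor:total}
The total Betti number $b(\Mb_d)$ and the Euler characteristic of the coarse
space of $\Mb_d$ are both equal to
\[
\frac{2^{g-1+n}\,\gamma_{g,n}}{(r+1)^{g-1}\,\Gamma(N/2)\,a(1)^N}\;
\rho_r^{-d}\,d^{\frac{3g-5}2+n}\,\bigl(1+O(d^{-1/2})\bigr).
\]
Uniformly in $k\in\Z$,
\[
\frac{b_{2k}(\Mb_d)}{b(\Mb_d)}
=\frac1{\sqrt{2\pi v_rd}}
\exp\Bigl(-\frac{(k-(r+1)d/2)^2}{2v_rd}\Bigr)+O(d^{-1}).
\]
\end{cor}

\begin{cor}[Virtual Poincar\'e duality]\label{cor:duality}
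Uniformly for $k/d$ in a compact subset of $(0,r+1)$,
\[
b_{2\vdim-2k}(\Mb_d)=b_{2k}(\Mb_d)\,\bigl(1+O(d^{-1/2})\bigr).
\]
This is false if $\vdim$ is replaced by $\vdim+j$ for a fixed integer $j\ne0$.
\end{cor}

Thus the ordinary cohomology of these singular spaces detects their virtual
dimension exactly. All three statements follow from
Theorem~\ref{thm:uniform}.

\begin{rem}[Scope]
The results are asymptotic, and do not give the Betti numbers for a given
$d$. We do not obtain equivalents when $k/d$ tends to $0$ or to $r+1$. Nor do
we treat the four pairs $(g,n)$ with $2g-2+n\le0$.\qrem
\end{rem}

\noindent{\bf From virtual classes to cohomology.}
We study the fibers of the morphism $\Mb_d\to\Mb_{g,n}$. The fiber over a
curve $C$ is a space of sections, with bubbles, of the trivial bundle
$C\times\PP^r$. If the bundle is allowed to vary together with $C$, all
obstructions vanish. The total space is then smooth, and the direct image of
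its constant sheaf is pure. A pure complex is determined by its class in a
Grothendieck group, and we compute this class stratum by stratum. The
essential point is that one stratification works for all degrees $d$.

Spaces of sections of a varying bundle are familiar from geometric Eisenstein
series \cite{Laumon}. L.\,Migliorini and V.\,Shende \cite{MS} used weight
polynomials of fibers to control the summands in the decomposition theorem.
Section~\ref{sec:purity} is a quantitative form of that idea.

\medskip
\noindent 1.5.\ {\bf Organization of the paper.}
Section~\ref{sec:serre} computes the series of rational tails and chains, and
Section~\ref{sec:analytic} studies their singularities and coefficients.
Section~\ref{sec:graphs} gives the contribution of each stabilization graph
and bounds the traces of its symmetries. Section~\ref{sec:purity} passes from
virtual classes to the cohomology of the fibers. The main results are deduced
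in Section~\ref{sec:final}.

\medskip
\noindent{\bf Notation and conventions.}
We work over $\C$, except for a point count in Section~\ref{sec:sectors}.
Cohomology has rational coefficients, so we do not distinguish a
Deligne--Mumford stack from its coarse space. We write
$[m]=1+q+\dots+q^{m-1}$, and $\bar q=\max(1,q)$ for real $q>0$. The
projective bundle $\PP(V)$ parametrizes lines in $V$.

\section{Serre characteristics, rational tails, and chains}\label{sec:serre}

\subsection{Serre characteristics in families}
Let $S$ be a smooth connected variety. By a \emph{variation} on $S$ we mean a
polarizable variation of rational Hodge structure with quasi-unipotent
monodromy at infinity. Variations form a semisimple category. Let $K(S)$ be
its Grothendieck ring tensored with $\Q$, and let $q$ denote the class of
$\Q(-1)$.

We call a family $\pi:X\to S$ \emph{lisse} if all the sheaves $R^i\pi_!\Q$
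are locally constant. They are then admissible variations of mixed Hodge
structure \cite{Saito}. Their weight-graded pieces define the \emph{Serre
characteristic}
\[
\se(X):=\sum_i(-1)^i[R^i\pi_!\Q]\in K(S).
\]
The ring $K(S)[[x]]$ has symmetric powers $h_m$ and Adams operations
$\psi_k$, with $\psi_k(q)=q^k$ and $\psi_k(x)=x^k$. On series without constant
term, put $\Exp=\sum_{m\ge0}h_m=\exp\sum_{k\ge1}\psi_k/k$, and let $\Log$ be
the inverse operation. We use three standard rules.

\begin{enumerate}[label=(R\arabic*),leftmargin=*]
\item\label{R1} Let $X'\subset X$ be closed. If two of $X$, $X'$ and
$X\setminus X'$ are lisse, so is the third, and $\se$ is additive. Fiber
products of lisse families are lisse, and $\se$ is multiplicative.

\item\label{R2} Let $X\to X'$ be a bundle with fiber $F$ and connected
structure group. If $X'$ is lisse, so is $X$, and $\se(X)=\se(X')\se(F)$.
When $S$ is a point and a connected linear group $G$ acts on $X$ with finite
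stabilizers, $\se(X)=\se(G)\se([X/G])$; see \cite{GP}.

\item\label{R3} Let $C^\circ\to S$ be the complement of disjoint sections in a
smooth proper family of curves, and let $W\to S$ be lisse. For each $d\ge1$,
let a bundle over $W\times_SC^\circ$ be given, with fiber $A_d$ and connected
structure group. Consider the data of a point of $W$, a finite subset of the
corresponding curve, and a point of one of the bundles above each element of
the subset. These data form lisse families, whose series, graded by the sum
of the indices $d$, is
\[
\se(W)\,\Exp\Bigl(\se(C^\circ)\Log\bigl(1+\textstyle\sum_d\se(A_d)x^d\bigr)\Bigr).
\]
\end{enumerate}
For trivial bundles, \ref{R3} is Getzler's formula for relative configuration
spaces \cite{Getzler}. The general case follows because, over ordered
configurations, the cohomology sheaves of the fibers are constant,
equivariantly for the symmetric group.

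\subsection{Tails and base points}
Set $T=\sum_{d\ge1}\se(F_d)x^d$. We shall see that this is the series of the
introduction. Define $Z$ by
\begin{equation}\label{eq:Z}
1+T=\frac{\Exp(Z)}{1-x}.
\end{equation}

Let $\widehat C\to S$ be a smooth proper family of curves, possibly a
disjoint union of families of connected curves. Fix finitely many disjoint
sections, called \emph{special points}, with complement $C^\circ$. Let $V$ be
a vector bundle of rank $r+1$ on $\widehat C$. On a fiber, a
\emph{quasi-section} is an invertible subsheaf $M\subset V$ which is a
subbundle at the special points. Its degree is $-\deg M$, and at each special
point $p$ it has a value in $\PP(V_p)$. It is a \emph{section} if it is a
subbundle everywhere. A \emph{section with tails} is a section together with
one-pointed genus-zero stable maps of positive degree to fibers of $\PP(V)$,
attached to the section at distinct points of $C^\circ$.

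Trading tails for base points is the passage from stable maps to stable
quotients or quasimaps \cite{MOP,CFK}. We need it in the following form.

\begin{lem}[Tails and base points]\label{lem:tails}
Impose a locally closed condition on the values at the special points.
Suppose that the quasi-sections of each multidegree satisfying it form a
lisse family, and let $Q\in K(S)((x))$ be their series. Then the sections with
tails satisfying it form lisse families, and their series is
$Q\cdot\Exp(\se(C^\circ)Z)$.
\end{lem}

\begin{proof}
The multidegrees which occur are bounded below. A quasi-section amounts to a
section, its saturation, and an effective divisor on $C^\circ$. Induction on
the degree and \ref{R1} show that the families of sections are lisse, with
series $Q\cdot\Exp(-\se(C^\circ)x)$. The tails at a given point form a copy of
$\coprod_dF_d$. The structure group is the stabilizer of a line in
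$\mathrm{GL}_{r+1}$, which is connected. Now apply \ref{R3}, with
$\Log(1+T)=x+Z$.
\end{proof}

The next equation is a form of the genus-zero recursion of \cite{GP}.

\begin{prop}[The tail equation]\label{prop:tails}
We have
\begin{equation}\label{eq:qZ}
1+q^2T=\frac{\Exp(qZ)}{1-q^{r+1}x}
\end{equation}
and
\begin{equation}\label{eq:rec}
Z=\sum_{\substack{e,m\ge0\\(e,m)\ne(0,0),(0,1)}}q\,[(r+1)e+m-2]\;x^e\,h_m(Z).
\end{equation}
The series $Z$ and $T-Z$ belong to $\Z_{\ge0}[q][[x]]$. The coefficient
$T_d$ of $x^d$ in $T$ equals $\sum_kb_{2k}(F_d)q^k$. It is palindromic of
degree $(r+1)d-2$, with nonzero constant term.
\end{prop}

\begin{proof}
Identify the marked component of a map in $F_d$ with $\PP^1$, the marking
being $\infty$. This gives a section with tails of the trivial bundle, with
prescribed value at $\infty$. The corresponding quasi-sections of degree $e$
form an affine space of dimension $(r+1)e$. By Lemma~\ref{lem:tails}, the
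series of sections with tails is the right side of \eqref{eq:qZ}. The
unstable ones are the constant section with at most one tail, and they
contribute $1+qT$. The affine group acts on the others with quotient
$\coprod_dF_d$, so these contribute $q(q-1)T$. This proves \eqref{eq:qZ}.

Subtracting $q^2$ times \eqref{eq:Z} from \eqref{eq:qZ} gives
\[
\sum_{e,m\ge0}\bigl(q^{(r+1)e+m}-q^2\bigr)x^eh_m(Z)=1-q^2 .
\]
The terms $(0,0)$ and $(0,1)$ are $1-q^2$ and $(q-q^2)Z$. Since $q^2-q$ is not
a zero divisor, \eqref{eq:rec} follows. It expresses each coefficient of $Z$
through earlier ones, and shows that $Z\in\Z_{\ge0}[q][[x]]$. The same holds
for $T-Z$ by \eqref{eq:Z}. Finally, $F_d$ is a nonempty smooth proper stack of
dimension $(r+1)d-2$ \cite{FP}, so purity and Poincar\'e duality give the last
assertions.
\end{proof}

\subsection{Chains and the propagator}
Define
\begin{gather*}
\Delta:=(1-x)(1-qT)+[r+1]\,x\,(1+q^2T),\\
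P:=\frac{1+T}{1-qT},\qquad
P_0:=\frac{x(1+q^2T)}{\Delta}\,P,\qquad
P_1:=\frac{(1-x)(1+T)}{\Delta}.
\end{gather*}
Then $[r+1]P_0+P_1=P$. By \eqref{eq:Z} and \eqref{eq:qZ},
\begin{equation}\label{eq:Delta}
\Delta=\frac{q\Exp(Z)-\Exp(qZ)}{q-1}=1-\sum_{m\ge2}q\,[m-1]\,h_m(Z).
\end{equation}
Hence $\Delta^{-1}$, $P$, $P_0$ and $P_1=\Exp(Z)/\Delta$ have nonnegative
coefficients. We call $P$ the \emph{propagator}.

For $u,w\in\PP^r$, a \emph{chain from $u$ to $w$} is a two-pointed genus-zero
stable map of positive degree sending the markings to $u$ and $w$. If $u=w$,
we also allow the empty chain, of degree zero.

\begin{prop}[The chain series]\label{prop:chains}
The series of chains from $u$ to $w$ is $P_0+\delta_{uw}P_1$, where
$\delta_{uw}$ is the Kronecker symbol. If $u$ is fixed and $w$ is free, the
series is $P$.
\end{prop}

\begin{proof}
A chain is a sequence of \emph{links}, namely the components on the path
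between the markings, each with its tails. Parametrize a link so that its
ends are $0$ and $\infty$. The quasi-sections with values $u$ and $w$ at these
points have series $\delta_{uw}+(q-1)x/(1-q^{r+1}x)$. Apply
Lemma~\ref{lem:tails}, remove the constant section without tails, and divide
by $\mathbb G_m$. The series of links is $L_0+\delta_{uw}L_1$, where
\[
L_0=\frac{x\Exp((q-1)Z)}{1-q^{r+1}x},\qquad
L_1=\frac{\Exp((q-1)Z)-1}{q-1}.
\]
Concatenation composes such kernels by integration over $\PP^r$. Under
composition, the two quantities $\alpha_1$ and $[r+1]\alpha_0+\alpha_1$
attached to a kernel $\alpha_0+\delta_{uw}\alpha_1$ are multiplicative. For
chains they are therefore the inverses of
\[
1-L_1=\frac{\Delta}{\Exp(Z)}
\qquad\text{and}\qquad
1-L_1-[r+1]L_0=\frac{\Delta-[r+1]x(1+q^2T)}{\Exp(Z)}=\frac{1-qT}{1+T}.
\]
These inverses are $P_1$ and $P$.
\end{proof}

\section{Genus zero: singularities and coefficient asymptotics}
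\label{sec:analytic}

\subsection{A change of variables}
Put
\[
\Phi(z,q):=\frac{\log(1+q^2z)-q\log(1+z)}{q(q-1)}
=\int_0^z\frac{1-qu}{(1+u)(1+q^2u)}\,du .
\]
Taking logarithms in \eqref{eq:Z} and \eqref{eq:qZ}, we find $\Phi(T,q)=R$,
where
\begin{equation}\label{eq:R}
R(x,q):=\sum_{k\ge1}\frac{[(r+1)k-1]}k\,x^k+\sum_{k\ge2}\frac{[k-1]}k\,\psi_kZ .
\end{equation}
The term $\psi_1Z$ has canceled, and this will make $R$ more regular than
$T$. The coefficients of $R$ are nonnegative, and those of $x$, $x^2$ and
$qx^2$ are positive.

Let $\Psi$ be the inverse of $\Phi$ in the first variable, so that
$T=\Psi(R,q)$. Since $\Psi'=(1+\Psi)(1+q^2\Psi)/(1-q\Psi)$, the double series
$\Psi$ has nonnegative coefficients. For $q>0$, the derivative of $\Phi$ is
positive on $[0,1/q)$ and vanishes at $1/q$. By Pringsheim's theorem,
$\Psi(\cdot,q)$ has radius of convergence
\[
\eta(q):=\Phi(1/q,q),\qquad\text{and}\qquad\Psi(\eta(q),q)=1/q .
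\]

\begin{lem}[The critical point]\label{lem:radius}
Let $q>0$ and $\rho=\rho(q)$. Then
\[
0<\rho<\bar q^{\,-r-1},\qquad R(\rho,q)=\eta(q),\qquad T(\rho,q)=1/q .
\]
The series $\sum_{k\ge2}\bar q^{\,k-1}\psi_kZ$ and $R$ converge at some point
$(x_1,q_1)$ with $x_1>\rho$ and $q_1>q$.
\end{lem}

\begin{proof}
Let $x>0$, and suppose that $\theta:=x\bar q^{\,r+1}<1$. A monomial $x^dq^j$
of $Z$ has $j\le(r+1)d-2$, so $\bar q\,x^dq^j\le\theta^d$. Summing geometric
series gives
\begin{equation}\label{eq:majorant}
\sum_{k\ge2}\bar q^{\,k-1}\psi_kZ\le\frac{Z(\theta x,q)}{1-\theta},
\qquad
R(x,q)\le\frac{(r+1)\theta+Z(\theta x,q)}{1-\theta}.
\end{equation}
Choose $x$ so small that $(r+1+1/q)\theta/(1-\theta)\le\eta(q)$, and denote
truncation in $x$ by a subscript. The polynomial $R_{\le D+1}$ involves only
$Z_{\le D}$. If $T_{\le D}(x,q)\le1/q$, the same estimate gives
$R_{\le D+1}(x,q)\le\eta(q)$, and hence $T_{\le D+1}(x,q)\le1/q$. By
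induction, $\rho>0$.

For $x<\rho$, the convergence of $\Psi(R,q)$ forces $R\le\eta(q)$, and so
$T\le1/q$. Since $T_d(q)\ge\bar q^{\,(r+1)d-2}$, it follows that
$\rho\bar q^{\,r+1}<1$. By monotone convergence, both inequalities persist at
$x=\rho$. Now take $(x_1,q_1)$ slightly larger than $(\rho,q)$, and put
$\theta_1=x_1\bar q_1^{\,r+1}$. Then
\[
Z(\theta_1x_1,q_1)\le Z\bigl(\theta_1x_1(q_1/q)^{r+1},q\bigr)\le Z(\rho,q)<\infty,
\]
and \eqref{eq:majorant} gives the last assertion. If $R(\rho,q)<\eta(q)$, then
$T$ would converge beyond $\rho$. So equality holds, and $T(\rho,q)=1/q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
By Lemma~\ref{lem:radius}, $\rho(q)$ is the unique positive solution of
$R(x,q)=\eta(q)$. Near this solution $R$ is holomorphic, and
$\partial_xR>0$ there. So $\rho$ extends holomorphically near each $q_0>0$.
For $q$ near $q_0$ we have
\begin{align*}
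\eta(q)-\Phi(z,q)&=\frac{(1-qz)^2}{2(1+q)^2}\,\bigl(1+O(1-qz)\bigr),\\
\eta(q)-R(x,q)&=\rho\,\partial_xR(\rho,q)\,(1-x/\rho)\,\bigl(1+O(1-x/\rho)\bigr),
\end{align*}
with holomorphic error terms. Equate these at $z=T$, take square roots, and
invert. This shows that $1-qT$ is a holomorphic function of $q$ and
$\sqrt{1-x/\rho(q)}$, with the stated expansion and
\begin{equation}\label{eq:a}
a(q)=(1+q)\sqrt{2\rho(q)\,\partial_xR(\rho(q),q)} .
\end{equation}
The palindromy of the $T_d$ reads $qT(x,q)=q^{-1}T(q^{r+1}x,q^{-1})$. It gives
the symmetries of $\rho$ and $a$, and $\varphi(s)=(r+1)s+\varphi(-s)$.

Put $G(\xi,s)=\log R(e^\xi,e^s)-\log\eta(e^s)$. The Hessian of the first term
is the covariance matrix of a distribution on the exponents of $R$. These
exponents are not collinear, so it is positive definite. By the
Cauchy--Hadamard formula for $\Psi$, the term $-\log\eta(e^s)$ is an upper
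limit of convex functions, hence convex. Differentiating
$G(-\varphi(s),s)=0$ twice, and using $\partial_\xi G>0$, we get
$\varphi''>0$.

For $q\le1$ we have $\rho(1)\le\rho(q)<1$. So the convex function $\varphi$ is
bounded on $(-\infty,0]$, and $\varphi'\to0$ at $-\infty$. By symmetry,
$\varphi'\to r+1$ at $+\infty$.
\end{proof}

\begin{example}
At $q=1$, the recursion \eqref{eq:rec} gives $Z=(r-1)x+r(r+1)x^2+\cdots$, and
$\rho_r$ is the positive solution of
\[
\frac{(r+1)x}{1-x}+\log(1-x)+\sum_{k\ge2}\frac{k-1}k\,Z(x^k,1)=1-\log2 .
\]
Truncating the sum gives the approximate values $4.67$, $7.96$ and $11.2$ of
$\rho_r^{-1}$ for $r=1,2,3$.\qetr
\end{example}

\subsection{Coefficients}

\begin{prop}[Local estimates]\label{prop:transfer}
Let $m\ge1$, and let $A$ be a polynomial in $x$, $q$, $T$, $(1+T)^{-1}$ and
$\Delta^{-1}$. Let $A_*(q)$ be its value at $x=\rho(q)$, $T=1/q$. Uniformly
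for $k\in\Z$ and for $q=e^s$ in a compact subset of $(0,\infty)$, the
coefficient of $x^dq^k$ in $A/(1-qT)^m$ is
\[
\frac{\rho(q)^{-d}\,q^{-k}\,d^{(m-3)/2}}{\Gamma(m/2)\,a(q)^m\sqrt{2\pi\varphi''(s)}}
\left(A_*(q)\exp\Bigl(-\frac{(k-\varphi'(s)d)^2}{2\varphi''(s)d}\Bigr)
+O(d^{-1/2})\right).
\]
The coefficients of $x^d$ in $T$ and in $\Delta^{-1}$, evaluated at $q$, are
$O(\rho(q)^{-d}d^{-3/2})$.
\end{prop}

\begin{proof}
Fix $q_0=e^s$, and consider the compact set $\mathbb D$ given by
$|x|\le\rho(q_0)$ and $|q|=q_0$. On $\mathbb D$ the series $T$ and
$\sum_k\psi_kZ/k$ converge absolutely, so $1+T\ne0$ by \eqref{eq:Z}. By
\eqref{eq:Delta},
\[
|\Delta|\ge\Delta(\rho(q_0),q_0)=(1+q_0+\dots+q_0^r)\,\rho(q_0)\,(1+q_0)>0
\qquad\text{on }\mathbb D .
\]
Since $R$ contains $x$, $x^2$ and $qx^2$, we have $|R|<\eta(q_0)$ at every
point of $\mathbb D$ other than $(\rho(q_0),q_0)$. As $\eta$ is continuous,
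$T=\Psi(R,q)$ is holomorphic near each such point, and $|qT|<1$ there.

Combine this with the local form of $T$ found above. For complex $q$ near
$q_0$, the function $H=A/(1-qT)^m$ continues in $x/\rho(q)$ to a fixed dented
disk of radius greater than one. The transfer theorem
\cite[Theorem~VI.3 and Lemma~IX.2]{FS} gives, uniformly for such $q$,
\begin{equation}\label{eq:transfer}
[x^d]H=\frac{\rho(q)^{-d}\,d^{m/2-1}}{\Gamma(m/2)\,a(q)^m}
\bigl(A_*(q)+O(d^{-1/2})\bigr).
\end{equation}
The last assertion follows in the same way, because $T$ and $\Delta^{-1}$ are
of the form $c(q)+O(|1-x/\rho(q)|^{1/2})$ near the singularity.

Now integrate $q^{-k}[x^d]H$ over the circle $q=q_0e^{i\vartheta}$. Outside a
small fixed arc around $\vartheta=0$, the function $H$ is holomorphic on a
disk of radius greater than $\rho(q_0)$. That part of the integral is
therefore exponentially smaller than $\rho(q_0)^{-d}q_0^{-k}$. On the arc we
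use \eqref{eq:transfer}, together with
\[
\rho(q)^{-d}=\rho(q_0)^{-d}
\exp\bigl(id\varphi'(s)\vartheta-\tfrac12d\varphi''(s)\vartheta^2+O(d|\vartheta|^3)\bigr).
\]
Replace the amplitude by its value at $\vartheta=0$ and drop the cubic term.
After normalization, the error is at most a constant times
\[
\int_\R\bigl(d^{-1/2}+|\vartheta|+d|\vartheta|^3\bigr)
e^{-d\varphi''(s)\vartheta^2/4}\,d\vartheta=O(d^{-1}).
\]
The remaining Gaussian integral gives the formula. All the estimates are
locally uniform in $q_0$.
\end{proof}

\section{Stabilization graphs and their contributions}\label{sec:graphs}

\subsection{Stable sections}
Let $C$ be a stable $n$-pointed curve of genus $g$, and $V$ a vector bundle of
rank $r+1$ on $C$. A \emph{stable section} is an $n$-pointed stable map
$\widetilde C\to\PP(V)$ of genus $g$ whose composite with the projection to
$C$ is the stabilization of $\widetilde C$. Its degree is the degree of
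$\mathcal O(1)$, and its \emph{stabilization graph} is the dual graph $\Gamma$
of $C$. Let $Y_d(C,V)$ be the space of stable sections of degree $d$. When $V$
is trivial we write $Y_d(C)$. This is the fiber over $C$ of the morphism of
stacks $\Mb_d\to\Mb_{g,n}$.

For a family $(\mathcal C,\mathcal V)$ over a variety $B$, these spaces are the
fibers of a stack $\mathcal Y_d\to B$. It is the preimage of the identity map
of $\mathcal C$ under the morphism from stable maps to $\PP(\mathcal V)$ to
stable maps to $\mathcal C$. Hence it is a Deligne--Mumford stack, proper over
$B$, with projective coarse space when $B$ is affine \cite{AO,BM}.

Let $\widehat C$ be the normalization of $C$. Its special points are the
markings and the branches of the nodes. A stable section consists of a section
with tails on $\widehat C$, a chain at each node joining the values at the two
branches, and a chain at each marking starting from the value there. So there
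are $|\Edge(\Gamma)|+n$ chains. This number is at most $N$, with equality
exactly when $\Gamma$ is trivalent.

\subsection{The contribution of a fixed graph}
Consider a family $(\mathcal C,\mathcal V)$ over a smooth connected variety
$S$, with constant dual graph $\Gamma$ and with labeled nodes and branches.
Let $\nu$ be the number of vertices of $\Gamma$. For $I\subset\Edge(\Gamma)$
and a multidegree $\mathbf e$, let $\mathcal Q_{I,\mathbf e}\to S$ be the
family of quasi-sections on $\widehat C$ whose two values agree at every node
in $I$.

\begin{prop}[Contribution of a stabilization graph]\label{prop:graph}
There is a dense open subset of $S$ over which all the families
$\mathcal Q_{I,\mathbf e}$ and $\mathcal Y_d$ are lisse. Over this subset, and
over any smooth connected subvariety of it,
\begin{equation}\label{eq:graph}
\sum_d\se(\mathcal Y_d)\,x^d=P^n\,\Exp\bigl(\se(C^\circ)Z\bigr)
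\sum_{I\subset\Edge(\Gamma)}P_1^{|I|}\,P_0^{|\Edge(\Gamma)|-|I|}\,Q_I ,
\end{equation}
where $Q_I=\sum_{\mathbf e}\se(\mathcal Q_{I,\mathbf e})x^{|\mathbf e|}$.
Moreover, $(1-x)(1-q^{r+1}x)^{\nu}Q_I$ is a Laurent polynomial in $x$.
\end{prop}

\begin{proof}
Suppose first that there is a special point. Then every component of
$\widehat C$ has one. Fix a component, with special points $p_1,\dots,p_l$.
Let $\mathcal T_e$ parametrize line bundles $M$ of degree $-e$ on it, together
with injections $M_{p_j}\to V_{p_j}$. There is an $e_0$ such that
$H^1(V\otimes M^{-1}(-\sum_jp_j))=0$ on every fiber whenever $e\ge e_0$. For
such $e$, the quasi-sections on this component form an affine bundle over
$\mathcal T_e$, whose rank grows by $r+1$ when $e$ grows by one. Shrink $S$ so
that the line bundles $\mathcal O(p_1)|_{p_j}$ are trivial. Twisting by
$\mathcal O(-p_1)$ then identifies $\mathcal T_e$ with $\mathcal T_{e+1}$,
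compatibly with the values at the $p_j$.

Consequently, once an entry of $\mathbf e$ is at least $e_0$, increasing it by
one changes $R\pi_!\Q$ for $\mathcal Q_{I,\mathbf e}$ only by the twist and
shift $(-r-1)[-2r-2]$. The entries are also bounded below. So only finitely
many complexes occur, up to twist and shift, and their cohomology sheaves are
locally constant on a common dense open subset. The assertion about $Q_I$
follows as well.

If there is no special point, then $C$ is smooth. For large $e$, the
quasi-sections form a projective bundle over $\operatorname{Pic}^{-e}$, whose
fiber dimension grows by $r+1$ with $e$. The class of $\operatorname{Pic}^{-e}$
does not depend on $e$, and the same conclusions hold.

Now decompose $\mathcal Y_d$ according to the degrees of its parts and to the
exact set $J$ of nodes at which the two values agree. By \ref{R1}, the
quasi-sections with a given $J$ form lisse families. Call their series
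$Q_J^\circ$, so that $Q_I=\sum_{J\supset I}Q_J^\circ$. Over the corresponding
sections with tails, the chains form bundles with connected structure group,
since the stabilizer of one line, or of two distinct lines, is connected. By
Lemma~\ref{lem:tails}, Proposition~\ref{prop:chains} and \ref{R2}, all the
pieces are lisse. Their series is
\[
P^n\,\Exp\bigl(\se(C^\circ)Z\bigr)\sum_J(P_0+P_1)^{|J|}\,
P_0^{|\Edge(\Gamma)|-|J|}\,Q_J^\circ .
\]
Expanding the powers of $P_0+P_1$ gives \eqref{eq:graph}.
\end{proof}

\subsection{Negligible series}
For a simple variation $\LL$, let $w(\LL)$ be its weight. Let $\ell(\LL)$ be
its \emph{level}, that is, the maximum of $|p-p'|$ over its Hodge types
$(p,p')$. For $\alpha=\sum m_\LL[\LL]\in K(S)$ and real numbers $q>0$,
$y\ge1$, put
\[
\|\alpha\|_{q,y}:=\sum_\LL|m_\LL|\,\rk(\LL)\,q^{w(\LL)/2}\,y^{\ell(\LL)} .
\]
This norm is submultiplicative. On polynomials in $q$ with nonnegative
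coefficients, it is evaluation at $q$. The parameter $y$ will be needed in
Lemma~\ref{lem:theta}. We write $\alpha^{(j)}$ for the part of $\alpha$ of
weight $j$.

\begin{defn}
A series $\sum_d\alpha_dx^d\in K(S)((x))$ is \emph{moderate} if
\[
\|\alpha_d\|_{q,y}=O\bigl(\rho(q)^{-d}d^{-3/2}\bigr),
\]
and \emph{negligible} if
\[
\sup_j\|\alpha_d^{(j)}\|_{q,y}=O\bigl(\rho(q)^{-d}d^{(N-4)/2}\bigr).
\]
The estimates are required for every $y\ge1$, locally uniformly in $q>0$. The
same terms apply to series with coefficients in $\Q[q^{\pm1/2}]$, where
$q^{j/2}$ has weight $j$, rank one and level zero. An array of numbers
$(c_{d,j})$ is negligible if
\begin{equation}\label{eq:array}
c_{d,j}=O\bigl(\rho(q)^{-d}\,q^{-j/2}\,d^{(N-4)/2}\bigr),
\end{equation}
uniformly in $j$ and locally uniformly in $q$. An array indexed by a
half-degree $k$ is placed in the positions $j=2k$.
\end{defn}

Condition \eqref{eq:array} is preserved by bounded shifts of $j$.

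\begin{lem}\label{lem:moderate}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item Moderate series form a ring. An entire function with rational Taylor
coefficients, applied to a moderate series in $xK(S)[[x]]$, gives a moderate
series.
\item If $A$ is moderate and $0\le m\le N-1$, then $AP^m$ is negligible.
\item The series $T$, $Z$, $\Delta^{-1}$, $P_0/P$, $P_1$, $Q_I$ and
$\Exp(\se(C^\circ)Z)$ are moderate. So are $\psi_lP_0$ and $\psi_lP_1$ for
$l\ge2$. So is $\sum_kc_k\,\psi_kZ/k$, if the $c_k\in\Q[q]$ have degree at
most $k$ and uniformly bounded coefficients.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The sequence $(1+|d|)^{-3/2}$ on $\Z$ dominates its convolution square up
to a constant. So $\sup_d\|\alpha_d\|_{q,y}\,\rho(q)^d(1+|d|)^{3/2}$ is a
complete norm, submultiplicative up to an absolute constant.

(ii) The series $P^m$ is negligible by Proposition~\ref{prop:transfer}. We
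have $\|(\alpha\beta)^{(j)}\|\le\|\alpha\|\sup_i\|\beta^{(i)}\|$. It remains
to note that, for fixed $c$,
\[
\sum_{-c\le e\le d+c}(1+|e|)^{-3/2}(1+|d-e|)^{(N-4)/2}=O(d^{(N-4)/2}).
\]
This is clear for the terms with $e\le d/2$. As $N\ge2$, the other terms
contribute $O(d^{-3/2}d^{(N-2)/2}\log d)$.

(iii) The first five series are covered by (i) and
Proposition~\ref{prop:transfer}, since $Z\le T$ coefficientwise. For $Q_I$,
use Proposition~\ref{prop:graph} and $\rho(q)<\bar q^{\,-r-1}$. The series
$\sum_kc_k\psi_kZ/k$ is moderate by Lemma~\ref{lem:radius}.

The series $P_0$ and $P_1$ are dominated by $P$, whose monomials $x^dq^j$ have
$j\le(r+1)d$. With $\theta$ as in \eqref{eq:majorant}, their images under
$\psi_l$ are therefore bounded by $P(\theta x,q)$. This converges slightly
beyond $\rho(q)$.

Finally, $\se(C^\circ)=\nu q+c-[\mathbb H]$, where $c\in\Z$ and $\mathbb H$ is
the first cohomology of $\widehat C$, of rank at most $2g$. The series
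$\Exp((\nu q+c)Z)$ is moderate by what precedes. The series
$\Exp(-[\mathbb H]Z)$ is the product, over the monomials $\mu$ of $Z$ counted
with multiplicity, of $\sum_m(-\mu)^m[\bigwedge^m\mathbb H]$. In norm, this
factor is dominated coefficientwise by $(1+y\sqrt q\,\mu)^{2g}$, and hence by
$\exp(2gy\sqrt q\,\mu)$. So the product is dominated by
$\exp(2gy\sqrt q\,Z)$, which satisfies the required bound by the proof of (i).
\end{proof}

The main term will be the series
\begin{equation}\label{eq:Lambda}
\Lambda=\sum_{d,k}\Lambda_{d,k}\,x^dq^k
:=P^n\,P_0^{\,3g-3+n}\left([r+1]\,\frac{1+q^2T}{(1+T)^2}\right)^{2g-2+n}.
\end{equation}

\begin{cor}[Trivalent graphs dominate]\label{cor:dominate}
If $\Gamma$ is not trivalent, the series \eqref{eq:graph} is negligible. If
$\Gamma$ is trivalent and $\mathcal V$ is trivial on each component of each
normalized fiber, it differs from $\Lambda$ by a negligible series.
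\end{cor}

\begin{proof}
Each term of \eqref{eq:graph} is a moderate series times
$P^{n+|\Edge(\Gamma)|-|I|}$. It is therefore negligible unless $\Gamma$ is
trivalent and $I=\varnothing$. On $\PP^1$, the invertible subsheaves of
$\mathcal O^{r+1}$ have series
\[
\sum_{e\ge0}[(r+1)(e+1)]\,x^e=\frac{[r+1]}{(1-x)(1-q^{r+1}x)} .
\]
Forbidding base points at three given points multiplies this by $(1-x)^3$. A
vertex also contributes the factor $\Exp((q-2)Z)$. By \eqref{eq:Z} and
\eqref{eq:qZ}, the product is $[r+1](1+q^2T)/(1+T)^2$. A trivalent graph has
$2g-2+n$ vertices and $3g-3+n$ edges, so the remaining term is $\Lambda$.
\end{proof}

\begin{example}
For $(g,n)=(0,3)$ there are no edges, and \eqref{eq:graph} is exactly
\[
\Lambda=[r+1]\,\frac{(1+T)(1+q^2T)}{(1-qT)^3}.
\]
The coefficient of $x$ is $[r+1][r](1+3q+q^2)$. This agrees with the
description of $\Mb_{0,3}(\PP^r,1)$ as a bundle over the Grassmannian of
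lines, whose fiber is the blow-up of $(\PP^1)^3$ along the small
diagonal.\qetr
\end{example}

\subsection{The nonidentity symmetries}\label{sec:sectors}
A trivalent graph $\Gamma$ determines a unique stable curve $C_\Gamma$, and
$\Aut C_\Gamma=\Aut\Gamma$. For an automorphism $\sigma$ of finite order of a
space $X$, put
\[
\se_\sigma(X):=\sum_{i,j}(-1)^i\Tr\bigl(\sigma\mid\Gr^W_jH^i_c(X)\bigr)\,q^{j/2}.
\]

\begin{lem}[Traces of symmetries]\label{lem:sectors}
If $\sigma\in\Aut\Gamma$ is not the identity, then
$\sum_d\se_\sigma(Y_d(C_\Gamma))\,x^d$ is negligible.
\end{lem}

\begin{proof}
We derive a twisted form of \eqref{eq:graph} by counting points, in the manner
of \cite{KL}. Each coefficient involves only finitely many spaces, all defined
over $\Z$. Choose a prime $p$ which is large for these spaces, and let $q=p^m$.
Let $C'$ be the form of $C_\Gamma$ over $\F_q$ twisted by $\sigma$. The number
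of fixed points of $\sigma\circ\mathrm{Frob}_q$ on the coarse space of
$Y_d(C_\Gamma)$ is the number of $\F_q$-points of $Y_d(C')$, each weighted by
the inverse of the order of its automorphism group. The proofs of
Propositions~\ref{prop:tails} and~\ref{prop:chains} apply unchanged to such
weighted counts. We list the factors.

\smallskip
\noindent\emph{1. Tails and markings.}
Each marking contributes $P$. Exchanging base points for tails at every closed
point of $C'^{\circ}$ contributes
\[
X_\sigma=\exp\sum_{k\ge1}\bigl(\nu_k(q^k+1)-\mu_k\bigr)\frac{\psi_kZ}k .
\]
Here $\nu_k$ and $\mu_k$ are the numbers of components and of special points
of $\widehat C_\Gamma$ fixed by $\sigma^k$, so the bracket is
$\#C'^{\circ}(\F_{q^k})$.

\smallskip
\noindent\emph{2. Orbits of edges without reversal.}
An orbit $o$ of $l$ edges is a closed node of $C'$ of degree $l$. Put
$\delta=1$ if the values at its two branches agree, and $\delta=0$ otherwise.
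If $\sigma^l$ does not reverse these edges, the node contributes
$\psi_lP_0+\delta\,\psi_lP_1$.

\smallskip
\noindent\emph{3. Orbits of edges with reversal.}
Suppose that $\sigma^l$ reverses the edges of $o$, and take $l=1$ first. The
two values are conjugate points $u,\bar u\in\PP^r(\F_{q^2})$. An invariant
chain consists of a chain over $\F_{q^2}$ from $u$ to some point $w$, its
conjugate, and a central part. The central part is either empty, in which case
$w=\bar w$, or a link with two conjugate ends.

Such links are counted as in Proposition~\ref{prop:chains}, with
$\mathbb G_m$ replaced by the nonsplit torus, which has $q+1$ points. The
quasi-sections have series $\delta_{w\bar w}+(q+1)x/(1-q^{r+1}x)$, and the
tails contribute $X=\exp\sum_k(q^k-(-1)^k)\psi_kZ/k$. So the central part has
series $\beta_0+\delta_{w\bar w}\beta_1$, with
\[
\beta_0=\frac{xX}{1-q^{r+1}x},\qquad\beta_1=1+\frac{X-1}{q+1}.
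\]
Summing over $w$, the node contributes $K_0+\delta K_1$, where
\[
K_0=\psi_2(P_0)\bigl(\psi_2([r+1])\,\beta_0+[r+1]\,\beta_1\bigr)+\psi_2(P_1)\beta_0,
\qquad K_1=\psi_2(P_1)\beta_1 .
\]
For general $l$, it contributes $\psi_lK_0+\delta\,\psi_lK_1$.

\smallskip
\noindent\emph{4. Assembly.}
Write $A_{o,0}+\delta A_{o,1}$ for the factor of the orbit $o$. Expanding the
product over the orbits, we obtain the identity
\begin{equation}\label{eq:twisted}
\sum_d\se_\sigma(Y_d(C_\Gamma))\,x^d
=P^nX_\sigma\sum_{I=\sigma(I)}Q_I^\sigma
\prod_{o\subset I}A_{o,1}\prod_{o\not\subset I}A_{o,0},
\end{equation}
where
$Q_I^\sigma=\sum_e\se_\sigma\bigl(\coprod_{|\mathbf e|=e}\mathcal Q_{I,\mathbf e}\bigr)x^e$.
At first it is obtained with every $\se_\sigma$ replaced by the number of
fixed points of $\sigma\circ\mathrm{Frob}_q$. By the trace formula, both sides
are then linear combinations of functions $m\mapsto\lambda^m$. These functions
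are linearly independent, so we may group the terms according to $|\lambda|$.
For large $p$, Frobenius weights agree with Hodge-theoretic weights
\cite{Deligne}. This gives \eqref{eq:twisted} as written.

By the proof of Proposition~\ref{prop:graph}, the spaces
$\mathcal Q_{I,\mathbf e}$ have bounded total Betti number, and dimension at
most $(r+1)|\mathbf e|+O(1)$. Hence $Q_I^\sigma$ is moderate. So are
$X_\sigma$ and all $\psi_lX$, by Lemma~\ref{lem:moderate}. Writing
$X=e^{(q+1)W}$, the same lemma applies to $\psi_lW$, and then to the image
under $\psi_l$ of
\[
\frac{X-1}{q+1}=W\sum_{j\ge0}\frac{((q+1)W)^j}{(j+1)!}.
\]
Thus every $A_{o,0}$ and $A_{o,1}$ is moderate, except for the factor $P_0$ of
an edge whose two halves are fixed. Since $\sigma\ne1$, not all edges are of
this kind. Each term of \eqref{eq:twisted} is therefore a moderate series
times $P^j$ with $j\le N-1$.
\end{proof}

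\section{From Serre characteristics to Betti numbers}\label{sec:purity}

\subsection{A smooth total space}
Fix a stable curve $C$. Choose an \'etale chart $B_0$ of $\Mb_{g,n}$ at $C$
over which the nodes of the fibers, and their branches, are labeled by those
of $C$. The stack $\mathrm{Bun}$ of vector bundles of rank $r+1$ on the fibers
is smooth over $B_0$. Choose a connected affine variety $B$, a smooth morphism
$B\to\mathrm{Bun}$, and a point $b_0\in B$ mapping to $(C,\mathcal O^{r+1})$.
Let $\pi_d:\mathcal Y_d\to B$ be the family of stable sections.

\begin{lem}\label{lem:smooth}
The stack $\mathcal Y_d$ is smooth for every $d$.
\end{lem}

\begin{proof}
Let $\mathfrak M$ be the stack of prestable $n$-pointed curves of genus $g$,
pulled back to $B_0$ along the stabilization morphism. It is smooth. Write
$c:\widetilde C\to C'$ for the stabilization of such a curve. Since
$Rc_*\mathcal O=\mathcal O$, pullback identifies
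$H^i(C',\operatorname{End}V)$ with $H^i(\widetilde C,\operatorname{End}c^*V)$.
So $V\mapsto c^*V$ is an \'etale morphism from
$\mathfrak M\times_{B_0}\mathrm{Bun}$ to the stack of vector bundles on the
curves $\widetilde C$.

A vector bundle with a line subbundle is a principal bundle under a parabolic
subgroup of $\mathrm{GL}_{r+1}$. The stack of these is smooth over
$\mathfrak M$, because the obstructions lie in an $H^2$ on a curve. Hence the
stack of triples $(\widetilde C,V,M)$, with $M\subset c^*V$ a line subbundle,
is smooth. Finally, $\mathcal Y_d$ is open in its base change along the smooth
morphism $B\to\mathrm{Bun}$.
\end{proof}

Let $B^{\mathrm{tri}}\subset B$ be the locus of trivalent curves. It is closed,
and it is smooth because $B\to B_0$ is smooth. Shrinking $B$, we may assume
that it is empty if $C$ is not trivalent, and connected otherwise. We may also
assume that, over $B^{\mathrm{tri}}$, the bundle is trivial on each normalized
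component.

By Proposition~\ref{prop:graph} and Noetherian induction, $B$ has a finite
stratification, \emph{independent of $d$}, with the following properties. The
strata are smooth and connected, the graph is constant on each of them, and
the conclusions of Proposition~\ref{prop:graph} hold on each of them. We refine
it to a Whitney stratification. If $B^{\mathrm{tri}}\ne\varnothing$, let $S_0$
be its open stratum.

For a variation $\LL$ on a stratum $S$, let $\IC(\LL)$ be its intersection
complex on $\overline S$, normalized to restrict to $\LL$ in degree zero. Its
cohomology sheaves are locally constant on all strata. By
Lemma~\ref{lem:smooth}, the coarse space of $\mathcal Y_d$ is a rational
homology manifold. The decomposition theorem \cite{BBD,Saito} therefore gives
an isomorphism of complexes of mixed Hodge modules
\begin{equation}\label{eq:decomposition}
R\pi_{d*}\Q\cong\bigoplus_S\bigoplus_i\IC(\LL_{S,d,i})[-i],
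\end{equation}
where $\LL_{S,d,i}$ is a variation of weight $i$ on $S$. Only our strata
appear, because a direct summand of a complex which is constructible for the
stratification is again constructible for it.

\subsection{Intersection complexes and negligible series}
The weights of a stalk of $\IC(\LL)$ may be much smaller than the weight of
$\LL$. The level controls this drop.

\begin{lem}\label{lem:IC}
There is a constant $c$, depending only on the stratified variety $B$, with
the following property. Let $\LL$ be a simple variation of weight $i$ and level
$\ell$ on a stratum. Then every stalk of $\IC(\LL)$ is concentrated in degrees
$0,\dots,c$ and has total dimension at most $c\rk\LL$. Its Hodge types
$(p,p')$ satisfy
\[
|p+p'-i|\le\ell+c,\qquad|p-p'|\le\ell+c .
\]
\end{lem}

\begin{proof}
It suffices to treat one point $b$ in each stratum. Let $\LL$ be defined on
$S$, and put $m=\dim B$. Choose a resolution $f:\widetilde S\to\overline S$,
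which is an isomorphism over $S$ and has normal crossings boundary. By the
decomposition theorem, $\IC(\LL)_b$ is a direct summand of the cohomology of
$f^{-1}(b)$ with coefficients in the intersection complex $\mathcal I$ of
$\LL$ on $\widetilde S$.

Call $p$ an \emph{index} of a mixed Hodge structure if $\Gr_F^p\ne0$. The
indices of $\LL$ lie between $p_-=(i-\ell)/2$ and $p_+=(i+\ell)/2$, and so do
those of its limit mixed Hodge structures. A stalk of $\mathcal I$ is computed
by a subcomplex of the Koszul complex of the monodromy logarithms, acting on
the unipotent part of the limit structure \cite{CKS}, \cite[\S3]{Saito}. So it
lies in degrees $0,\dots,m$, has dimension at most $2^m\rk\LL$, and has indices
between $p_-$ and $p_++m$.

Partition $f^{-1}(b)$, independently of $\LL$, into smooth connected varieties
$X$, each contained in one open stratum of the normal crossings
stratification. On $X$, the cohomology sheaves of $\mathcal I$ are admissible
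variations of mixed Hodge structure $\mathbb V$. A finite triangulation bounds
$\dim H_c^*(X,\mathbb V)$ by $\rk\mathbb V$ times a constant depending only on
$X$. By the logarithmic de Rham complex and duality, passing from $\mathbb V$
to $H^*_c(X,\mathbb V)$ does not lower the smallest index, and raises the
largest by at most $m$.

Thus the indices of $\IC(\LL)_b$ lie between $p_-$ and $p_++2m$. By Hodge
symmetry, this applies to both $p$ and $p'$.
\end{proof}

Put $K=\bigoplus_SK(S)$, with the sum of the norms. A complex $\mathcal F$ of
mixed Hodge modules, constructible for the stratification, has a class
$\se(\mathcal F)\in K$. It is the alternating sum of the cohomology sheaves of
$\mathcal F$, restricted to each stratum. Define a linear map
\[
\Theta:K\to K,\qquad\Theta[\LL]=\se(\IC(\LL)).
\]
It commutes with multiplication by $q$. Let $\Theta^+$ be defined in the same
way, but with all cohomology sheaves counted positively.

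\begin{lem}\label{lem:theta}
The map $\Theta$ is invertible. Each of $\Theta$, $\Theta^{-1}$ and $\Theta^+$
sends negligible series to negligible series.
\end{lem}

\begin{proof}
Let $\LL$ be simple, of weight $i$ and level $\ell$. By Lemma~\ref{lem:IC}, the
part of $\Theta^+[\LL]$ of weight $j$ vanishes unless $|i-j|\le\ell+c$. Its
norm is at most $c\rk(\LL)\,q^{j/2}y^{\ell+c}$.

Restrict $q$ to an interval $[\kappa^{-1},\kappa]$, and put $y'=2\kappa y$.
When $|i-j|\le\ell+c$, we have $q^{j/2}\le q^{i/2}\kappa^{\ell+c}$ and
$1\le2^{\ell+c-|i-j|}$. Hence the norm is at most
$c\,y'^{\,c}\,2^{-|i-j|}\,\|[\LL]\|_{q,y'}$. For any $\alpha\in K$, summing over
its constituents gives
\[
\|(\Theta^+\alpha)^{(j)}\|_{q,y}
\le c\,y'^{\,c}\sum_i2^{-|i-j|}\,\|\alpha^{(i)}\|_{q,y'}
\le3c\,y'^{\,c}\,\sup_i\|\alpha^{(i)}\|_{q,y'} .
\]
The same bound holds for $\Theta$.

The map $1-\Theta$ sends $K(S)$ into the sum of the $K(S')$ with
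$\dim S'<\dim S$. So $\Theta^{-1}=\sum_{m=0}^{\dim B}(1-\Theta)^m$, and this
also preserves negligible series.
\end{proof}

\subsection{The cohomology of a fiber}

\begin{prop}[Asymptotic purity of the fibers]\label{prop:fiber}
For every stable curve $C$, there are decompositions of mixed Hodge structures
\[
H^{2k}(Y_d(C))\cong\Q(-k)^{\oplus m_{d,k}}\oplus E_d^{2k},
\qquad H^{2k+1}(Y_d(C))=E_d^{2k+1},
\]
such that the arrays $\dim E_d^j$ and $\sum_i\dim\Gr^W_jE_d^i$ are negligible.
If $C$ is not trivalent, then $m_{d,k}=0$. If $C$ is trivalent, then
$m_{d,k}-\Lambda_{d,k}$ is negligible.
\end{prop}

\begin{proof}
In what follows, the terms involving $S_0$ are absent if $C$ is not trivalent.
Since $B^{\mathrm{tri}}$ is smooth, its constant sheaf is $\IC(\Q_{S_0})$.
Corollary~\ref{cor:dominate}, applied to each stratum, therefore says that
\[
\sum_d\se(R\pi_{d*}\Q)\,x^d-\Lambda\,\Theta[\Q_{S_0}]
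\]
is negligible. Apply $\Theta^{-1}$ and use \eqref{eq:decomposition}. By
Lemma~\ref{lem:theta}, the series
\begin{equation}\label{eq:multiplicities}
\sum_d\sum_{S,i}(-1)^i[\LL_{S,d,i}]\,x^d-\Lambda\,[\Q_{S_0}]
\end{equation}
is negligible. As $\LL_{S,d,i}$ has weight $i$, there is no cancellation among
the terms $(-1)^i[\LL_{S,d,i}]$.

Let $m_{d,k}$ be the multiplicity of the constant variation $\Q(-k)$ in
$\LL_{S_0,d,2k}$. Let $\LL'_{S,d,i}$ be what remains of $\LL_{S,d,i}$ after
these summands are removed. Then \eqref{eq:multiplicities} shows that both
$m_{d,k}-\Lambda_{d,k}$ and $\sum_{d,S,i}[\LL'_{S,d,i}]\,x^d$ are negligible.

Take the stalk of \eqref{eq:decomposition} at $b_0$. The removed summands give
the copies of $\Q(-k)$. Let $E^*_d$ be the stalk of the other summands. By
Lemma~\ref{lem:IC},
\[
\dim E_d^j\le c\sum_S\sum_{i=j-c}^{j}\rk\LL'_{S,d,i},
\]
which is negligible. The assertion about weights is Lemma~\ref{lem:theta} for
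$\Theta^+$.
\end{proof}

\section{Betti-number asymptotics in fixed genus}\label{sec:final}

\subsection{A uniform estimate}

\begin{thm}\label{thm:uniform}
The three arrays
\[
b_{2k}(\Mb_d)-\gamma_{g,n}\Lambda_{d,k},\qquad
b_{2k}(\Mb_d)-t_k(\Mb_d),\qquad b_{2k+1}(\Mb_d)
\]
are negligible. Consequently, uniformly for $k\in\Z$ and for $q=e^s$ in a
compact subset of $(0,\infty)$,
\begin{equation}\label{eq:uniform}
b_{2k}(\Mb_d)=\frac{C_{g,n}(q)\,\rho(q)^{-d}\,q^{-k}\,d^{(N-3)/2}}
{\sqrt{2\pi\varphi''(s)}}
\left(\exp\Bigl(-\frac{(k-\varphi'(s)d)^2}{2\varphi''(s)d}\Bigr)+O(d^{-1/2})\right).
\end{equation}
\end{thm}

\begin{proof}
Let $U\subset\Mb_{g,n}$ be the complement of the trivalent points, and let
$U_d\subset\Mb_d$ be its preimage. There is an exact sequence of mixed Hodge
structures
\begin{equation}\label{eq:exact}
H^j_c(U_d)\longrightarrow H^j(\Mb_d)\longrightarrow
\bigoplus_{\Gamma\text{ trivalent}}H^j(Y_d(C_\Gamma))^{\Aut\Gamma}
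\longrightarrow H^{j+1}_c(U_d).
\end{equation}

\smallskip
\noindent\emph{1. The open part.}
By Proposition~\ref{prop:graph} and Noetherian induction, we can partition $U$
into finitely many locally closed substacks, each of which has a finite
\'etale cover by a smooth connected variety $S$ over which all the
$\mathcal Y_d$ are lisse. Here the bundle is trivial. The compactly supported
cohomology of the preimage of such a substack injects into that of
$\mathcal Y_d$. Let $C$ be one curve of the family over $S$. The Leray spectral
sequence gives
\[
\dim H_c^j(\mathcal Y_d)\le c\sum_{i=j-c}^{j}\dim H^i(Y_d(C)),
\]
with $c$ depending only on $S$. By Proposition~\ref{prop:fiber}, the array
$\dim H^j_c(U_d)$ is negligible.

\smallskip
\noindent\emph{2. The trivalent points.}
Fix a trivalent graph $\Gamma$, and put
$G_{d,k}=\Gr^W_{2k}H^{2k}(Y_d(C_\Gamma))$. By Proposition~\ref{prop:fiber},
$\dim G_{d,k}-\Lambda_{d,k}$ is negligible. For $\sigma\in\Aut\Gamma$, the trace
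of $\sigma$ on $G_{d,k}$ differs from the coefficient of $q^k$ in
$\se_\sigma(Y_d(C_\Gamma))$ by at most $\sum_i\dim\Gr^W_{2k}E^i_d$. By
Lemma~\ref{lem:sectors}, this trace is negligible when $\sigma\ne1$. Averaging
over $\Aut\Gamma$, we find that
\[
\dim G_{d,k}^{\Aut\Gamma}-\frac{\Lambda_{d,k}}{|\Aut\Gamma|}
\]
is negligible. The odd cohomology of $Y_d(C_\Gamma)$ has negligible dimension.
So do the composition factors of $H^{2k}(Y_d(C_\Gamma))$ other than $\Q(-k)$.
The first assertion now follows from \eqref{eq:exact}.

\smallskip
\noindent\emph{3. The main term.}
By \eqref{eq:Lambda}, we have $\Lambda=A/(1-qT)^N$, with
\[
A=\left(\frac{x(1+q^2T)}\Delta\right)^{3g-3+n}
\bigl([r+1](1+q^2T)\bigr)^{2g-2+n}\,(1+T)^{1-g}.
\]
At $T=1/q$ the first fraction equals $1/[r+1]$. Hence
$A_*(q)=[r+1]^{1-g}q^{g-1}(1+q)^{g-1+n}$. Proposition~\ref{prop:transfer} and
\eqref{eq:array} give \eqref{eq:uniform}.
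\end{proof}

\subsection{Consequences}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:structure}, the solution $s$ of $\varphi'(s)=k/d$ stays in
a compact set. For this $s$, the exponential in \eqref{eq:uniform} equals one.
Since $(N-3)/2=(3g-6)/2+n$, this gives the formula for $b_{2k}$. At the same
value of $q$, the bound \eqref{eq:array} is $O(d^{-1/2}b_{2k})$, which gives the
other two estimates.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:total}]
The symmetry of $\varphi$ gives $\varphi'(0)=(r+1)/2$. Apply \eqref{eq:array}
with $s=\pm d^{-1/2}$, where the sign is that of $j-(r+1)d$. A negligible array
then satisfies
\[
c_{d,j}=O\Bigl(\rho_r^{-d}\,d^{(N-4)/2}
\exp\Bigl(-\frac{|j-(r+1)d|}{2\sqrt d}\Bigr)\Bigr),
\]
and therefore $\sum_j|c_{d,j}|=O(\rho_r^{-d}d^{(N-3)/2})$. By
Theorem~\ref{thm:uniform}, both $b(\Mb_d)$ and the Euler characteristic equal
$\gamma_{g,n}[x^d]\Lambda(x,1)$ up to an error of this size. By
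\eqref{eq:transfer}, they equal
\[
C_{g,n}(1)\,\rho_r^{-d}\,d^{N/2-1}\bigl(1+O(d^{-1/2})\bigr).
\]
This is the first assertion. The second follows on dividing
\eqref{eq:uniform}, taken at $q=1$, by this expression.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:duality}]
Put $c_0=(r-3)(1-g)+n$, so that $\vdim=(r+1)d+c_0$. From \eqref{eq:C} and
$a(1/q)=a(q)$ we obtain $C_{g,n}(1/q)=q^{-c_0}C_{g,n}(q)$.

Let $\varphi'(s)=k/d$ and $q=e^s$. Fix an integer $j$, and put $k'=\vdim+j-k$.
Then $k'-\varphi'(-s)d=c_0+j$ is bounded, $\varphi''(-s)=\varphi''(s)$, and
\[
\rho(1/q)^{-d}\,q^{k'}=\rho(q)^{-d}\,q^{c_0+j-k}.
\]
Apply \eqref{eq:uniform} to $k$ at $q$, and to $k'$ at $1/q$. This gives
\[
b_{2k'}(\Mb_d)=q^{j}\,b_{2k}(\Mb_d)\,\bigl(1+O(d^{-1/2})\bigr).
\]
The case $j=0$ is the asserted duality. If $j\ne0$, then $q^j$ stays away from
$1$ whenever $k/d$ stays away from $(r+1)/2$.
\end{proof}

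\end{document}
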